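\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A sum-product type counterexample from boxes alone: $AA+A+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton, Schildkraut and Warren proved that, for an absolute constant $c>0$, the inequality
\[
|AA+A+A|\leq |A|^{2-c}
\]
holds for some arbitrarily large finite sets $A\subset\R$. We give a simpler proof. It starts from the same number fields, and then needs only the number of algebraic integers in a box and the sum of a geometric series. It uses no units, no regulator, and no volume estimate for any other kind of region.
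\end{abstract}

\maketitle

\section*{Introduction}

In May 2026, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} showed that the sum-product conjecture fails over $\R$. Like the counterexample to the unit distance conjecture that prompted them (see \cite{Alon}), their sets lie in number fields of large degree and small discriminant.

Roche-Newton, Schildkraut and Warren \cite{RSW} then found that these sets also settle two neighbouring problems. One concerns $AA+A$, where the earlier construction of Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS} had improved on $|A|^2$ only by a power of $\log\log|A|$. The other asks whether $AA$ and $(A+1)(A+1)$ can both be a power of $|A|$ smaller than $|A|^2$. Lower bounds for both problems can be found in the work of Stevens and Warren \cite{SW}.

\begin{theorem}[\cite{RSW}]\label{thm:cor}
For some absolute constant $c>0$, there are finite sets $A\subset\R$ of unbounded size with
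\[
\max\{|AA+A|,\ |AA|,\ |(A+1)(A+1)|\}\leq |A|^{2-c}.
\]
\end{theorem}

Each of these three sets, and also $A+A$, has a translate inside $AA+A+A$. So Theorem~\ref{thm:cor} follows from the main theorem of \cite{RSW}, of which this note gives a new proof.

\begin{theorem}[\cite{RSW}]\label{thm:main}
For some absolute constant $c>0$, there are finite sets $A\subset\R$ of unbounded size with
\[
|AA+A+A|\leq |A|^{2-c}.
\]
\end{theorem}

Here is the idea, ignoring factors $O(1)^d$, where $d$ is the degree of the field. Consider boxes in $\R^d$ whose side lengths are chosen from $m$ consecutive powers of two. There are $m^d$ of them, and we fill $A$ with algebraic integers from boxes of a common volume $V$, so that $|A|\approx m^dV$. The set $AA+A+A$ is covered by dyadic boxes of volume about $V^2$. Exponents add under multiplication, so only $(2m)^d$ such boxes are needed, rather than $m^{2d}$. This saves a factor $m^d$, which beats the ignored factors when $m$ is a large constant.

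\subsection*{Comparing with earlier proofs}

The set in \cite{BSSZ} and \cite{RSW} is a product $GP$ of a set $G$ of units and a translated box $P$. The estimates for $G$ and $GG$ rest on Dirichlet's unit theorem, a bound for the regulator obtained from the Dedekind zeta function, Hensley's bounds for sections of a cube, and a separation lemma for units. One must also show that $|GP|=|G||P|$. None of these steps occurs below.

Huang \cite{Huang} reports seven further disproofs of the real sum-product conjecture, found by GPT-5.5 Pro. Two of them already avoid units, and they are the closest to our argument. They take all algebraic integers in an $L^p$ ball with $p$ small, and place the product set in an $L^{p/2}$ ball. This requires lattice point counts for non-convex bodies, which, as Huang notes, are more technical than for boxes. The result stated there concerns $A+A$ and $AA$. Later work on those two sets, such as \cite{ZZW,JS}, obtains far better exponents with much more machinery.

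What is new here is the choice of $A$ and the weighted double count \eqref{eq:count}. We do not fix a region and then count its lattice points. We add up the counts for boxes, and let the pigeonhole principle choose the region. The overlaps between the boxes cost only a geometric series.

The other ingredients are borrowed. The fields are those of \cite{BSSZ}, and Lemma~\ref{lem:box} is a standard estimate, proved in the same way as the case of cubes in \cite[Lemma~3.3]{BSSZ}. Varying the shape of a box of fixed volume is familiar from the classical proof of Dirichlet's unit theorem. The idea of making the additive scale large enough for $AA$ to absorb the terms $A+A$ comes from \cite{RSW}.

\section*{Construction}

We quote one result beyond a first course in algebraic number theory. It is the classical consequence of the existence of infinite class field towers from which \cite{BSSZ}, \cite{RSW} and all the proofs in \cite{Huang} also start.

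\begin{theorem}[Martinet \cite{Martinet}]\label{thm:fields}
There is a positive integer $C$ such that totally real number fields $K$ of degree $d$ and discriminant $\Delta_K\leq C^d$ exist for infinitely many $d$.
\end{theorem}

Put $m:=256C$, and let $K$ be such a field, with $d$ large enough that $md\leq 2^d$. Let $\sigma_1,\dots,\sigma_d$ be its embeddings into $\R$, and regard $K$ as a subfield of $\R$ by means of $\sigma_1$. We use two textbook facts about its ring of integers $\cO_K$.

\begin{itemize}
\item For nonzero $\alpha\in\cO_K$, the norm $\sigma_1(\alpha)\cdots\sigma_d(\alpha)$ is a nonzero integer.
\item The map $(\sigma_1,\dots,\sigma_d)$ identifies $\cO_K$ with a lattice $\Lambda\subset\R^d$ of covolume $\Delta_K^{1/2}$.
\end{itemize}

For a vector $t=(t_1,\dots,t_d)$ of positive integers, write $\wt{t}:=t_1+\dots+t_d$ and
\[
B(t):=\{\alpha\in\cO_K: |\sigma_i(\alpha)|<2^{t_i}\text{ for every }i\}.
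\]

\begin{lemma}\label{lem:box}
For every such $t$ we have $C^{-d/2}\,2^{\wt{t}}\leq |B(t)|\leq 2^{\wt{t}+d}$.
\end{lemma}

\begin{proof}
The integers $\lfloor\sigma_1(\alpha)\rfloor,\dots,\lfloor\sigma_d(\alpha)\rfloor$ determine $\alpha\in\cO_K$: if two elements share them, their difference has norm of absolute value less than $1$, and so is zero. On $B(t)$ the $i$th of these integers takes at most $2^{t_i+1}$ values. This gives the upper bound.

Now let $R=\prod_i[0,2^{t_i})$. As $z$ ranges over a fundamental domain of $\Lambda$, the mean of $|(z+\Lambda)\cap R|$ is $2^{\wt{t}}\Delta_K^{-1/2}\geq C^{-d/2}2^{\wt{t}}$. Choose $z$ attaining at least the mean, and subtract one point of $(z+\Lambda)\cap R$ from all of them. The differences give distinct elements of $B(t)$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
T:=\{m+1,\dots,2m\}^d,\qquad U:=B(2m,\dots,2m),
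\]
so that $B(t)\subseteq U$ for all $t\in T$. Define the \emph{shape} $s(\alpha)\in T$ of an element $\alpha\in U$ by letting $s_i(\alpha)$ be the least integer $j>m$ with $|\sigma_i(\alpha)|<2^j$. For $t\in T$, we then have $\alpha\in B(t)$ exactly when $t_i\geq s_i(\alpha)$ for every $i$. Our set $A$ will be one of the sets
\[
A_k:=\{\alpha\in U:\wt{s(\alpha)}=k\}.
\]

We first find a large $A_k$. Sum the lower bound of Lemma~\ref{lem:box} over the $m^d$ vectors in $T$, and exchange the order of summation:
\begin{equation}\label{eq:count}
\frac{m^d}{C^{d/2}}
\leq\sum_{t\in T}\frac{|B(t)|}{2^{\wt{t}}}
=\sum_{\alpha\in U}\ \prod_{i=1}^d\ \sum_{j=s_i(\alpha)}^{2m}2^{-j}
\leq\sum_{\alpha\in U}2^{d-\wt{s(\alpha)}}
=2^d\sum_k\frac{|A_k|}{2^k}.
\end{equation}
Only the values $md<k\leq 2md$ contribute, and there are $md\leq 2^d$ of them. We may therefore fix $k$ such that $A:=A_k$ satisfies
\begin{equation}\label{eq:lower}
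|A|\geq\left(\frac{m}{4\sqrt C}\right)^d2^k.
\end{equation}

Next we cover $AA+A+A$ by boxes. Given $a_1,a_2,a_3,a_4\in A$, put $t:=s(a_1)+s(a_2)$. Then $\wt{t}=2k$ and $2m+2\leq t_i\leq 4m$ for every $i$, so
\begin{equation}\label{eq:absorb}
|\sigma_i(a_1a_2+a_3+a_4)|<2^{t_i}+2\cdot 2^{2m}<2^{t_i+1}.
\end{equation}
Thus $a_1a_2+a_3+a_4$ lies in $B(t_1+1,\dots,t_d+1)$, which has at most $2^{2k+2d}$ elements by Lemma~\ref{lem:box}. There are at most $(2m)^d$ possibilities for $t$. Using \eqref{eq:lower} and $m=256C$, we obtain
\begin{equation}\label{eq:saving}
|AA+A+A|\leq(8m)^d\,2^{2k}\leq\left(\frac{128C}{m}\right)^d|A|^2=2^{-d}|A|^2.
\end{equation}

Finally, Lemma~\ref{lem:box} gives $|A|\leq|U|\leq 2^{(2m+1)d}$. Hence $2^{-d}\leq|A|^{-c}$ for the absolute constant $c:=1/(2m+1)$, and so
\[
|AA+A+A|\leq|A|^{2-c}.
\]
By \eqref{eq:lower} we have $|A|\geq 64^d$, and $d$ may be taken arbitrarily large.
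\end{proof}

\section*{Variants}

It is also observed in \cite{RSW} that more summands can be allowed, at the price of a smaller saving. In our construction it is enough to translate $T$. Write $\ell A$ for the $\ell$-fold sumset of $A$, and let $C$ be as in Theorem~\ref{thm:fields}.

\begin{theorem}\label{thm:many}
For every positive integer $\ell$, there are finite sets $A\subset\R$ of unbounded size with
\[
|AA+\ell A|\leq|A|^{2-c_\ell},\qquad\text{where}\quad c_\ell=\frac{1}{512C+1+\lceil\log_2\ell\rceil}.
\]
\end{theorem}

\begin{proof}
Let $r=\lceil\log_2\ell\rceil$. Take $T=\{m+r+1,\dots,2m+r\}^d$ and $U=B(2m+r,\dots,2m+r)$, and require $j>m+r$ in the definition of the shape. There are still $m^d$ shapes and at most $md$ values of $k$, so the same double count gives \eqref{eq:lower}. In \eqref{eq:absorb} we now have $t_i\geq 2m+2r+2$, while the $\ell$ summands contribute less than $\ell\, 2^{2m+r}<2^{t_i}$. There are again at most $(2m)^d$ possibilities for $t$, so \eqref{eq:saving} holds with $AA+\ell A$ on the left. The bound $|A|\leq|U|\leq2^{(2m+r+1)d}$ finishes the proof.
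\end{proof}

For each integer $0\leq\lambda\leq\ell/2$, a translate of $(A+\lambda)(A+\lambda)$ lies in $AA+\ell A$. Theorem~\ref{thm:many} therefore also recovers the result of \cite{RSW} that any fixed number of consecutive integer shifts can have small product sets simultaneously.

\end{document}
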